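# Under Kawasaki dynamics damage spreads at high and at low temperature, but magnetized replicas stay correlated

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two Ising ferromagnets that undergo Kawasaki dynamics with common random numbers have been predicted to decorrelate completely, reaching the Hamming distance $D^*=(1-m^2)/2$. We prove that damage spreads at high temperature in dimension $d\ge2$, at low temperature in $d\ge3$, and at every temperature in $d\ge3$ if the magnetization $m$ is large enough. A single exchange then produces of order $t^d$ damaged sites with positive probability, and homogeneous damage grows to nearly $D^*$. The value $D^*$ is nevertheless not exact. Whenever $m\neq0$, the common noise keeps the damage strictly below it.

## I. Introduction

Damage spreading compares two replicas of a system that are driven by the same noise. The sites at which they differ form the damage, and the question is whether it survives [1,2]. The answer depends on how the random numbers are used [3]. For non-conserving dynamics there is often a transition between healing and spreading; see Ref. [4] for recent work.

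No such transition was found in simulations of Kawasaki spin-exchange dynamics [5]. Vojta [6] explained this by noting that damaged sites can heal only in pairs. From an effective-field theory and simulations he concluded that damage always spreads, and that its density tends to the value $D^*=(1-m^2)/2$ of independent configurations. Driven lattice gases were later studied numerically [7]. We know of no proof of spreading for this dynamics at any temperature. Rigorous work on coupled exclusion processes has mainly sought couplings in which discrepancies cannot multiply [8].

A proof faces two obstacles. Damaged sites are born next to each other, so their death rate need not be quadratic in their density. Also, the conserved magnetization relaxes slowly, which prevents the usual comparison with finitely dependent percolation.

Here we first show that the predicted value is too large throughout the ferromagnetic phase. We then derive an inequality of Fisher–KPP type for the damage, without factorizing any distribution. At high temperature this follows the rapid-stirring idea of Refs. [9,10]. At low temperature it rests on an analysis of collisions between minority spins. Finally, we reach infinite times with a growth lemma that needs no decorrelation in time. Its hierarchical method goes back to Refs. [11,12], and spatial decoupling is used for a related purpose in Ref. [13]. In zero field, spreading at intermediate temperatures remains unproved.

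## II. Two-replica dynamics

Consider the nearest-neighbor Ising model on $\mathbb Z^d$ with a fixed coupling $J>0$, field $h\ge0$ and temperature $0<T<\infty$. Let $\mu$ be its plus state and $m$ its magnetization. We regard minus spins as particles, $\eta_x=(1-S_x)/2$. Each particle has weight $z$ and each adjacent pair has weight $e^K$, where
$$K=4J/T,\qquad z=e^{-dK-2h/T}.$$
The particle density is $\rho=(1-m)/2$, and $D^*=2\rho(1-\rho)$.

Each bond rings at rate one, and each ring carries a uniform mark $\xi\in[0,1)$. As in Ref. [6], the two spins are exchanged if
$$\xi<\big(1+e^{\Delta E/T}\big)^{-1}.\tag{1}$$
For a particle jumping from $x$ to $y$ we have $\Delta E/T=K(n_x-n_y)$, where $n_x,n_y$ count occupied neighbors outside the bond. The measure $\mu$ is reversible. A sufficiently small mark causes an exchange in every configuration, so suitable rings can carry out any finite permutation of the sites.

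The replicas $\eta,\eta'$ use the same rings and marks. We put $\delta_x=|\eta_x-\eta'_x|$, $N(t)=\sum_x\delta_x(t)$ and $D(t)=E\,\delta_0(t)$. A *coupling* is a law of $(\eta,\eta')$ with both marginals equal to $\mu$. The dynamics maps couplings to couplings.

**Theorem 1.** *Let $0<\varepsilon<1/2$, and consider either of the following regimes.*

- *High temperature (H): $d\ge2$, $m\in[0,1)$ is fixed, and $T\ge T_0(d,m,\varepsilon)$.*
- *Dilute (D): $d\ge3$, $T\le T_1$ for an arbitrary fixed $T_1$, and $z\le z_0(d,T_1,\varepsilon)$.*

*(a) Let $\eta$ have law $\mu$, and obtain $\eta'$ by exchanging the spins on one fixed bond. Then $\liminf_{t\to\infty}P(N(t)\ge ct^d)>0$ for some $c>0$.*

*(b) For every translation-invariant coupling with $P(\eta'=\eta)=P(\eta'=1-\eta)=0$,*
$$\liminf_{t\to\infty}D(t)\ge(1-\varepsilon)D^*.$$

Regime (D) includes the zero-field ferromagnet at all sufficiently low temperatures. The two situations excluded in (b) are absorbing.

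**Theorem 2.** *Let $d$, $T$ and $h$ be arbitrary. Draw $\eta$ from $\mu$ and $\eta'$ from $Q(\eta,\cdot)$, where $Q$ is a translation-invariant Markov kernel that is self-adjoint and nonnegative on $L^2(\mu)$. Then*
$$D(t)\le D^*-V(t),$$
*where $V\ge0$ is nondecreasing and independent of $Q$. If $m>0$, then $V(t)>0$ for all $t>0$. If $m=0$ and $Q$ has spectral gap $g$, then $D(t)\ge g/2$ for all $t$.*

Running (1) in one replica alone, for an arbitrarily short time, gives an initial condition covered by both theorems. Running Glauber dynamics instead gives a kernel with a gap for every $T>T_c$ in zero field [14]. The mean damage created in that way therefore stays positive in the entire paramagnetic phase.

*Proof of Theorem 2.* For fixed noise, let $F_t$ be the spin at the origin at time $t$, as a function of the initial configuration. Then
$$1-2D(t)=E\langle F_t,QF_t\rangle_\mu\ge E\,\mu(F_t)^2=m^2+\operatorname{Var}\mu(F_t).$$
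Set $V=\frac12\operatorname{Var}\mu(F_t)$. By stationarity, averaging $\mu(F_{t+s})$ over the noise in $[0,s]$ gives a copy of $\mu(F_t)$. Jensen's inequality shows that $V$ is nondecreasing. If $m=0$, then $\mu$ is flip symmetric and $F_t$ is odd, so $\langle F_t,QF_t\rangle_\mu\le1-g$.

Now let $m>0$. Any finite sequence of rings, with marks in prescribed intervals and no other rings nearby, has positive probability in $[0,t]$. It suffices to find one that changes the mean occupation of the origin.

Fix a bond $\{0,e\}$. Let $W_0$ consist of $0$ and its other neighbors, and define $W_e$ likewise. Take a mark between the two smallest values of the right side of (1). The exchange is then refused only on the event $E_1$ that $W_0$ is full and $W_e$ empty, and on the reverse event $E_2$. The new occupation of the origin is $\eta_e+1_{E_1}-1_{E_2}$.

Precede this ring by a permutation that fills two sites of $W_0$ from two adjacent sites, and all other sites of $W_0\cup W_e$ from mutually distant places. The plus state is tail trivial. As the distances grow, the mean occupation therefore tends to
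$$\rho+m\,[\rho(1-\rho)]^{2d-2}\operatorname{Cov}_\mu(\eta_0,\eta_e).$$
The covariance is strictly positive for $J>0$. ∎

## III. Damage equation of motion

In *stirring*, the contents of a bond are exchanged whenever $\xi<1/2$. Let $X^x_t$ be the position of the content initially at $x$; we call this path a *line*. Let $\Pi_t$ be the resulting permutation of a field. Each line is a random walk with rate $1/2$ per neighbor, kernel $p_t$ and semigroup $P_t$.

We treat both regimes with a large parameter $\ell$ and a small constant $a=a(d)>0$:

| | $\ell$ | $L^2$ | time step $\tau$ | range $R$ |
|---|---|---|---|---|
| (H) | $1/K$ | $\ell$ | in $[\ell^a,2\ell^a]$ | $\tau$ |
| (D) | $z^{-1/d}$ | $\ell^d$ | in $[\ell^{2+a},2\ell^{2+a}]$ | $\ell^{1+3a}$ |

Put $\lambda=\tau/L^2$, $\Theta=L^2/\log\ell$ and $s_0=\tau\ell^{-a/2}$.

A quantity is *negligible* if it is $O(\ell^{-k})$ for every $k$. An event holds *with overwhelming probability* (w.o.p.) if its complement is negligible. All estimates are uniform over couplings, so they hold simultaneously at polynomially many sites and times.

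Information travels only along time-ordered chains of rings whose consecutive bonds are within distance two. By the usual path count, such chains travel at most $C(t+\ell)$ in time $t$, w.o.p. We may therefore work in a region of polynomial size. Negligible tails of heat kernels are dropped.

**Equilibrium bounds.** We use the FKG, Dobrushin and Peierls estimates [15]. For large $\ell$,
$$0\le\operatorname{Cov}_\mu(\eta_x,\eta_y)\le e^{-|x-y|},\tag{2}$$
and in regime (D) also
$$z/2\le\rho\le Cz,\qquad\sum_{y\ne0}\operatorname{Cov}_\mu(\eta_0,\eta_y)\le C\rho^2\ell.\tag{3}$$
In (H), Eq. (2) is Dobrushin's estimate.

In (D), condition on the particle cluster of $x$. Its boundary is empty, so FKG bounds the covariance by the probability that $x$ and $y$ lie in one cluster. Raising $K$ to $\log\ell$ at fixed $z$ increases this probability and gives the zero-field model. There a contour with $n$ faces has probability at most $\ell^{-n/2}$. Enclosing one site takes at least $2d$ faces, and enclosing $x\neq y$ takes at least $\max(4d-2,|x-y|)$. Summing over contours gives the upper bounds. Finally, every single-site conditional occupation probability is at least $z/(1+z)$.

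In both regimes it follows that
$$\rho s_0^{d/2}\ge\ell^{c},\qquad\rho\lambda\Theta^{d/2}\ge\ell^{c}\tag{4}$$
for some $c>0$. In (D), the second quantity exceeds $\ell^{1/2}$.

**Concentration.** Suppose $\alpha\ge\ell^c\beta$. Each of the following sums is w.o.p. within $\ell^{-c/3}\alpha$ of its mean.

- **(C1)** A sum of polynomially many variables with $|Y_i|\le\beta$ and $\sum E|Y_i|\le\alpha$. Here $Y_i$ depends on equilibrium spins, or on rings, within distance $Cs$ of $si$, where $i\in\mathbb Z^d$ and $s$ is a positive power of $\ell$.
- **(C2)** The sum $\sum_{x\in W}\varphi(X_t^x)$, where $W$ is fixed, $0\le\varphi\le\beta$ is summable, and $\sum_{x\in W}\operatorname{Var}\varphi(X_t^x)\le\alpha\beta$. The last condition holds if the mean is at most $\alpha$.

For (C1), split the sum into boundedly many families with supports at mutual distance at least $s$. By FKG, functions bounded by one on sets $W,W'$ have covariance of modulus at most $4\sum_{W\times W'}\operatorname{Cov}(\eta_x,\eta_y)$ [16]. By (2), moments within a family thus factorize up to negligible errors. The centered moment of order $2k$ is at most $C_k(\alpha\beta)^k$, and Markov's inequality applies. We also use (C1) after modifying the $Y_i$ on negligible events.

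For (C2), use Liggett's inequality [17]: for distinct starting points and bounded $g\ge0$,
$$E\prod_xg(X^x_t)\le\prod_xP_tg(x).$$
Exponential $g$ gives Bernstein's inequality, as for independent variables. Taking $g$ to be an indicator gives, for $k$ distinct lines,
$$P(X^{x_1}_t=y_1,\dots,X^{x_k}_t=y_k)\le C_kt^{-kd/2}.\tag{5}$$

By (C1) and (4), both replicas satisfy w.o.p.
$$P_{s_0}\eta=\rho(1+o(1)).\tag{6}$$
The same then holds for longer smoothing times. In particular, a ball of radius $R'\ge\sqrt{s_0}$ contains at most $C\rho R'^d$ particles.

**One time step.** Let $r=\delta(\tau)-\Pi_\tau\delta(0)$ be the change of the damage that is not due to stirring.

**Lemma 1.** *There is a Lipschitz function $f$, independent of $\ell$, with $f(u)\ge c_0u(1-u)$ on $[0,1]$ for some $c_0>0$, such that w.o.p.*
$$P_\Theta|r|\le C\rho\lambda,\tag{7}$$
$$P_\Theta r\ge\lambda D^*\Big[\operatorname{Av}_sP_\Theta f\big(P_s\delta(0)/D^*\big)-o(1)\Big].\tag{8}$$
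*Here $\operatorname{Av}_s$ is an average over a subinterval of $[s_0,\tau]$.*

We prove this at the origin and write $\varphi=p_\Theta$. The mass of $\varphi$ beyond distance $\sqrt\Theta\log\ell$ is negligible. Within that distance, the local limit theorem gives $\varphi(y)=(1+o(1))\varphi(x)$ for $|x-y|\le CR$.

*Proof in regime (H).* Fix initial configurations satisfying (6). Only *exceptional* rings, those with $|\xi-\frac12|\le dK/2$, can act differently from stirring. Each changes the damage on at most two lines. W.o.p. lines move at most $R$, and cubes of side $R$ contain at most $\log\ell$ exceptional rings. Now (C1), with $\alpha=C\lambda$ and $\beta=C\Theta^{-d/2}\log\ell$, gives (7).

An exceptional ring with no other one within distance $3R$ sees the purely stirred configurations. The remaining exceptional rings form an expected fraction $O(K\tau R^d)=o(1)$. By (C1) again, $P_\Theta r$ equals, up to $o(\lambda)$, the time integral of the expected net production rate in the stirred configurations, weighted by $\varphi$. Times $s<s_0$ contribute $o(\lambda)$.

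For $s\ge s_0$, trace back the $4d$ lines on and next to a bond at $x$. After time $s/\log s$ they are within $o(\sqrt s)$ of $x$ and, by (5), at mutual distances at least $\sqrt s/\log s$, with probability $1-o(1)$. In $d\ge2$, walks so far apart become adjacent before time $s$ with probability $o(1)$. The endpoints are therefore within $o(1)$ in total variation of independent samples from $p_s(x-\cdot)$.

Up to $o(1)$, the pairs $(\eta_y,\eta'_y)$ at these sites are thus independent, with probabilities
$$w_{10}=w_{01}=w=\rho(1-\rho)u,\qquad w_{11}=\rho-w,\qquad w_{00}=1-\rho-w,$$
where $u=P_s\delta(x)/D^*$.

Let $Z,Z'$ be the values of $n_x-n_y$ in the two replicas. A bond carrying $11,00$ gains two damaged sites at rate $K|Z-Z'|/4+O(K^2)$. A bond carrying $10,01$ loses two at rate $K|Z+Z'|/4+O(K^2)$. Other bonds conserve the damage. This gives (8) with the polynomial
$$f(u)=\frac d{D^*}\Big[w_{11}w_{00}\,E|Z-Z'|-w^2E|Z+Z'|\Big],$$
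extended as a constant beyond $w=\rho$.

It remains to bound $f$ for $0<u\le1$. Put $G(\kappa)=1-(1-\kappa)^{2d-1}$. Independence gives $1-E\cos k(Z\pm Z')=G(\kappa_\pm)$, where
$$\kappa_-=\kappa_0+2w^2(1-\cos2k),\qquad\kappa_+=\kappa_0+2w_{11}w_{00}(1-\cos2k),$$
and $\kappa_0=4w(1-2w)(1-\cos k)$. Since $w_{11}w_{00}-w^2=\rho(1-\rho)(1-u)\ge0$, we have $\kappa_+\ge\kappa_-$. Concavity of $G$ and $G(\kappa)\ge\kappa$ imply
$$w_{11}w_{00}G(\kappa_-)-w^2G(\kappa_+)\ge\frac{G(\kappa_-)}{\kappa_-}\big(w_{11}w_{00}\kappa_--w^2\kappa_+\big)\ge(w_{11}w_{00}-w^2)\kappa_0.$$
Integrating with $|n|=\frac1{2\pi}\int_{-\pi}^\pi\frac{1-\cos kn}{1-\cos k}\,dk$ and using $w\le1/4$, we obtain $f(u)\ge d\rho(1-\rho)u(1-u)$. ∎

*Proof in regime (D).* A replica follows stirring except where two of its particles are within graph distance two. We show that isolated collisions dominate and that they can only increase the damage.

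*Step 1: locality.* Cut the time step into at most $3\ell^{2a}$ substeps of length at most $\ell^{2-a}$, and put $R_*=\ell^{1-a/3}$. At the start of a substep, link particles of one replica that are within $3R_*$, and call the components *groups*.

W.o.p. each group has at most $k=\ell^{a/10}$ particles. To see this, tile space by cubes of side $3R_*$. Each is occupied with probability $O(\ell^{-ad/3})$. For any fixed $j$, the mixing bound shows that a given cube belongs to a chain-connected set of $2^dj$ occupied cubes with probability $O(\ell^{-adj/3})$. A group therefore meets at most $\log\ell$ cubes w.o.p. By (C1), each cube holds at most $\ell^{a/20}$ particles.

Let a group evolve in isolation, with labels moved by every accepted exchange. This chain is reversible, with weights between $1$ and $\ell^{dk}$. After uniformization it makes $n=O(k\ell^{2-a})$ steps w.o.p. and can reach $\ell^{O(k)}$ states. By the Carne–Varopoulos bound [18], its $n$-step probability between states at distance at least $R_*$ is at most $2e^{-R_*^2/2n}$ times the square root of their weight ratio. Since
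$$R_*^2/n\ge c\ell^{7a/30}\gg k\log\ell,$$
w.o.p. no particle moves more than $R_*$ in a substep. Different groups therefore stay apart and do evolve in isolation. The same displacement bound holds for lines and for isolated two-particle systems.

Consider another system, driven by the same rings and obeying this displacement bound, that agrees with a replica on a ball. Groups have diameter $o(\ell)$, so the ball of agreement shrinks by at most $\ell$ per substep. During the whole step it shrinks by at most $R$.

*Step 2: close pairs.* Choose constants $a\ll b\ll1$, depending only on $d$, and put $s_1=\ell^{2-b}$ and $g_s=\int_0^sp_{2t}\,dt$. For $s=2s_1$ and $s=2\tau$, both replicas satisfy w.o.p.
$$\sum_x\varphi(x)\eta_x\sum_{0<|y-x|\le R}\eta_y\,g_s(x-y)\le C\rho^2s.\tag{9}$$
Indeed, $g_s\le C$ and $\sum_yg_s(y)=s$, so (3) bounds the mean. By (6), a cube of side $R$ contributes at most $\ell^{O(a)}\Theta^{-d/2}$, so (C1) applies.

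From now on, expectations are conditional on initial configurations satisfying (6) and (9). A *pair* consists of two sites $x,y$ within distance $R$ that are occupied in the same replica. Let $\sigma$ be the first time their lines are within distance two. Until then the lines are independent. Comparing hitting probabilities with occupation times gives, for $s\ge1$,
$$c\,g_s(x-y)\le P(\sigma\le s)\le C\,g_{2s}(x-y).\tag{10}$$
The pair *meets* if $\sigma\le\tau$. The meeting is *early* if $\sigma\le s_1$, and *late* otherwise.

We also need an avoidance bound. Let a walk start at distance $R'$ from an independent system of at most three particles that make nearest-neighbor jumps at bounded rates. An approach before time $cR'$ is exponentially unlikely. An approach at a later time persists for unit time with probability bounded below. Hence
$$P(\text{the distance ever drops to two})\le Ce^{-cR'}+C\int_{cR'}^\infty s^{-d/2}ds\le CR'^{-1/2}.\tag{11}$$
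This also applies under common rings, because the walk and the system use different bonds until they approach.

*Step 3: reduction to two-body collisions.* Let $\zeta^{xy}$ be the two-replica process obtained by deleting all initial particles outside $\{x,y\}$. Let $r^{xy}$ be its field $r$, which is supported within $2R$ of $x$.

Call a meeting pair *clean* if both of the following hold:

- No other pair within $10R$ of $x$ meets.
- During $[\sigma,\tau]$, no other occupied line starting within $10R$ of $x$ comes within distance two of the particles of $\zeta^{xy}$.

For a clean pair, $\zeta^{xy}$ together with these other lines solves the dynamics. By Step 1, $r=r^{xy}$ within $9R$ of $x$. Likewise, $r$ vanishes at sites with no meeting pair within distance $R$. Thus $r-\sum r^{xy}$ is supported within $2R$ of the unclean meeting pairs. By (6) at both ends of the step, each of them causes an error of at most $\ell^{O(a)}$.

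By (9) and (10), early pairs and all pairs near them cause an expected $\varphi$-weighted error of at most $\ell^{O(a)}\rho^2s_1=o(\rho\lambda)$.

Every other error involves a late meeting followed by the approach of a third line, or by the meeting of another pair. Fix the $k=3$ or $4$ lines involved. Suppose first that, at the first meeting, the partners of the second approach are within distance $\ell^{1/2}$. This state persists for unit time with probability bounded below. By (5), its probability is at most
$$C\tau\,s_1^{-kd/2}R^{d(k-2)}\ell^{d/2}=\ell^{2-3d/2+O(b)}.$$
Otherwise, a late meeting costs $Cs_1^{1-d/2}$, and by (11) the second approach costs $C\ell^{-1/4}$. The $\varphi$-weighted number of choices of lines is at most $\rho\ell^{O(a)}$. These errors therefore have expectation at most $\rho\ell^{2-d-1/4+O(b)}=o(\rho\lambda)$.

Up to negligible events, the pair terms and their error bounds depend on rings within distance $CR$. By (C1), with $\alpha=C\rho\lambda$ and $\beta=\ell^{O(a)}\Theta^{-d/2}$, we may replace them by their expectations. Equations (9) and (10) then give (7), and
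$$P_\Theta r=\sum_{\text{pairs}}\varphi(x)\,E\sum_{y'}r^{xy}_{y'}+o(\rho\lambda).\tag{12}$$

*Step 4: the gain.* If the two sites of a pair are of the same type, their total damage is constant. Otherwise one site $x$ is occupied in both replicas and the other site $y$ is damaged. The replicas then contain two particles and one particle, so the damage starts at one and is always one or three. All terms in (12) are therefore nonnegative.

In the second case, suppose $|x-y|\ge2$ and $\sigma\le\tau/2$. At time $\sigma$ the common particle can jump next to the other particle. If the mark lies between $1/2$ and $(1+e^{-K})^{-1}$, it does so only in the two-particle replica. Further rings can carry the particle of the other replica to a large fixed distance. All this occurs within unit time with probability bounded below, because $K\ge4J/T_1$. By (11), that particle then stays away with probability at least $1/2$, and the final damage is three.

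By (10), the expected gain is thus at least $c\,g_{\tau/2}(x-y)$. Including adjacent pairs in this bound costs $o(\rho\lambda)$, by (9). Symmetry of $P_s$ and the slow variation of $\varphi$ give
$$P_\Theta r\ge c\int_{\tau/4}^{\tau/2}\sum_x\varphi(x)\,P_s(\eta\eta')(x)\,P_s\delta(x)\,ds-o(\rho\lambda).$$
Now $\eta\eta'=(\eta+\eta'-\delta)/2$ and $D^*=2\rho(1+o(1))$. By (6), $P_s(\eta\eta')=\rho(1-P_s\delta/D^*+o(1))$. Since $\rho\tau\ge\lambda/2$, this proves (8) with $f(u)=c_0u(1-u)$ on $[0,2]$, extended as a constant. ∎

**Propagation.** Call $i\in\mathbb Z^d$ *active* if $P_\Theta\delta\ge(1-\varepsilon)D^*$ on the block $\lfloor L\rfloor i+[-L,L]^d$. In this definition we cut off the kernel at distance $\ell^d$, which changes it negligibly.

**Lemma 2.** *There is a constant $\theta$ with the following property. Put $t_*=\theta L^2$, and let $t\in[t_*,2t_*]$. W.o.p., if $0$ is active at time zero, then all $i\in\{-1,0,1\}^d$ are active at time $t$.*

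*Proof.* Choose $\tau$ so that $t/\tau$ is an integer. Write $\delta_n=\delta(n\tau)$ and $u_n=P_\Theta\delta_n/D^*$, and let $r_n$ belong to the step ending at $n\tau$.

We first bound the stirring fluctuations. We have $\operatorname{Var}p_\Theta(X^x_\tau)\le C\tau\Theta^{-d-1}$, and by (6) only $C\rho\Theta^{d/2}\log^d\ell$ damaged sites contribute. So (C2), with $\beta=C\Theta^{-d/2}$ and $\alpha=C\rho\lambda\log^{d+1}\ell$, gives
$$u_{n+1}=P_\tau u_n+P_\Theta r_{n+1}/D^*+o(\lambda).\tag{13}$$

Next we compare the two smoothing scales in (8). Let $j=\lceil1/(\lambda\sqrt{\log\ell})\rceil$. For $n\ge j$,
$$\delta_n=\Pi\delta_{n-j}+\sum_{k=n-j+1}^n\Pi r_k,$$
where each $\Pi$ stirs its argument up to time $n\tau$. Put $\bar u=P_{j\tau}\delta_{n-j}/D^*$. By (6) and $\|\nabla p_t\|_1\le Ct^{-1/2}$, this function has Lipschitz constant $o(\Theta^{-1/2})$. By (C2), (4) and (7),
$$P_{s_0}\Pi\delta_{n-j}/D^*=\bar u+o(1),\qquad P_\Theta\Pi|r_k|\le C\rho\lambda.$$
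Since $j\lambda\to0$, it follows that
$$\big(P_\Theta|P_s\delta_n/D^*-\bar u(x)|\big)(x)=o(1)\qquad(s_0\le s\le\tau).$$
In particular $P_\tau u_n=\bar u+o(1)$. Inserting (8) into (13) yields the equation of motion
$$u_{n+1}\ge P_\tau u_n+\lambda f(P_\tau u_n)-o(\lambda).\tag{14}$$
For $n<j$, (7) gives the same inequality with error $O(\lambda)$. These errors sum to $o(1)$.

Let $U$ solve $\partial_tU=\frac12\Delta U+c_0U(1-U)$, with smooth nonzero initial data between $0$ and $1/2$ supported in $[-1,1]^d$. By Aronson and Weinberger [19], $U\to1$ locally uniformly. Choose $\theta$ so that $U\ge1-\varepsilon/2$ on $[-2,2]^d$ from time $\theta$ on.

By Taylor expansion, $U(n\lambda,x/L)$ satisfies the reverse of (14). The map $u\mapsto u+\lambda f(u)$ is increasing, with Lipschitz constant $1+C\lambda$. Gronwall's inequality gives $u_n(x)\ge U(n\lambda,x/L)-o(1)$ for $n\lambda\le2\theta$. ∎

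## IV. Long-time limit

Lemma 2 cannot simply be iterated, because failures at different times are correlated through the conserved density. The next lemma allows arbitrary correlations in time. Distances in it are in the maximum norm.

**Lemma 3.** *Let $d\ge2$, and let $\Lambda$ be a large power of two. Let random sets $A_n,B_n^1,B_n^2,B_n^3\subset\mathbb Z^d$ satisfy*
$$A_{n+1}\supset\big(A_n\setminus(B_n^1\cup B_n^2\cup B_n^3)\big)+\{-1,0,1\}^d.$$
*Suppose that each $B=B_n^\nu$, possibly after conditioning on a $\sigma$-field, obeys*
$$P(i\in B)\le\Lambda^{-21d},\qquad P\Big(\bigcap_{j=1}^{10}E_j\Big)\le\prod_{j=1}^{10}P(E_j)+e^{-\Lambda'}$$
*whenever the $E_j$ depend on $B$ in cubes of side $\Lambda'\ge\Lambda$ at mutual distance at least $\Lambda'$.*

*Then there are $c>0$ and events $\mathcal C(i,n)$ of probability at least $1-1/\Lambda$, defined translation covariantly from the sets $B$, with the following property. If $i\in A_0$, $n\ge4\Lambda$, $|i'-i|\le cn$, and both $\mathcal C(i,0)$ and $\mathcal C(i',n)$ occur, then $i'\in A_n$.*

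*Proof.* Define $\Lambda_k=\Lambda^{6^k}$, $M_k=\Lambda_{k+1}/\Lambda_k=\Lambda_k^5$, $q_k=2^{k^2}$, and
$$t_0=\Lambda,\qquad t_{k+1}=M_k\Big(1+\frac{q_{k+1}+1}{q_k}\Big)t_k.$$
Since $\sum q_k/q_{k+1}<\infty$, we have $q_k\Lambda_k\le t_k\le Cq_k\Lambda_k$. A *$k$-cube* is a cube of side $\Lambda_k$. Each $(k+1)$-cube is divided into $M_k^d$ such subcubes.

For one set $B$, call a $0$-cube *bad* if it meets $B$. Call a $(k+1)$-cube bad if at least $10\cdot2^d$ of its subcubes are bad. Ten of these are then at mutual distance at least $\Lambda_k$. By induction, a $k$-cube is bad with probability at most $\Lambda_k^{-20d}$, because
$$\Lambda_{k+1}^{10d}\big(\Lambda_k^{-200d}+e^{-\Lambda_k}\big)\le\Lambda_{k+1}^{-20d}.$$
A cube is bad at time $n$ if it is bad for one of the three sets $B_n^\nu$.

Let $\mathcal C(i,n)$ be the event that, for every $k$, no $k$-cube within distance $10t_{k+1}$ of $i$ is bad at a time within $4t_{k+1}$ of $n$. Its complement has probability at most $C\sum_kt_{k+1}^{d+1}\Lambda_k^{-20d}\le1/\Lambda$.

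Now fix nested tilings by $k$-cubes. A $0$-cube is *alive* at time $n$ if it lies in $A_n$. A $(k+1)$-cube is alive if at least $M_k$ of its subcubes are alive. We claim:

> If a $k$-cube is alive at time $n$, and no tile within $2q_k$ steps of it is bad during $[n,n+t_k)$, then all tiles within $q_k$ steps are alive at time $n+t_k$.

For $k=0$ this follows from the growth rule. To pass to $k+1$, follow a set $S$ of alive $k$-cubes through rounds of length $t_k$, starting with $|S|\ge M_k$. The set will always meet only boundedly many $(k+1)$-cubes, and neither these nor their neighbors are bad. In each round, the claim therefore applies to all but $Cq_k^dt_k\le\frac12\sqrt{M_k}$ members of $S$. Discard the exceptions.

In each of the first $M_k$ rounds, add all neighbors of the remaining members. For $d\ge2$, the Brunn–Minkowski inequality gives
$$|S+\{-1,0,1\}^d|\ge|S|+4\sqrt{|S|}.$$
Thus $\sqrt{|S|}$ grows by at least one per round, despite the losses. At the end, one of the $3^d$ nearby $(k+1)$-cubes contains at least $3^{-d}M_k^2$ members.

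Translate these members toward any prescribed target cube, by at most $q_k$ steps per round. The remaining $(q_{k+1}+1)M_k/q_k$ rounds suffice, and at most $q_{k+1}M_k^{3/2}$ members are lost. More than $M_k$ arrive, which proves the claim.

Suppose now that $i\in A_0$ and $\mathcal C(i,0)$ occurs. The $0$-cube containing $i$ is alive at time $t_0$. If the $k$-cube containing $i$ is alive at time $t_k$, then at each multiple $n'\le4t_{k+1}$ of $t_k$ all tiles within $(n'/t_k-1)q_k$ steps are alive. In particular the $(k+1)$-cube containing $i$ is alive at time $t_{k+1}$, and the induction continues.

Given $n$, choose $k$ with $4t_k\le n<4t_{k+1}$. For $j\le k$, let $n_j$ be the largest multiple of $t_j$ not exceeding $n-t_j$. Since $q_k\Lambda_k/t_k$ is bounded below, the $k$-cube containing $i'$ is alive at time $n_k$ whenever $|i'-i|\le cn$.

An alive $(j+1)$-cube contains an alive subcube, and $n_j-n_{j+1}\ge M_jt_j$. On $\mathcal C(i',n)$, the claim therefore makes the $j$-cube containing $i'$ alive at time $n_j$, successively for $j=k-1,\dots,0$. The growth rule then keeps $i'$ in the sets $A$ until time $n$. ∎

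**Application to the damage.** Let $A_n$ be the set of active blocks at time $(n+1)t_*$, and take $\Lambda$ of order $\ell^{d+3}$. The joint law of the replicas need not be mixing, so we must attribute each failure to a single replica or to the noise.

Consider a time interval of length $t_*$. Let $\mathcal F$ be the event that the implication in Lemma 2 fails, or that a chain of rings from distance $\ell^{d+1}$ reaches the sites involved. This event is determined by the initial spins and the rings in the cube $W$ of radius $\ell^{d+2}$. Under every coupling its probability is at most some negligible $p$.

Let $\mathcal E$ be the set of pairs of configurations in $W$ for which $P(\mathcal F\mid\eta,\eta')>\sqrt p$. Every coupling gives $\mathcal E$ mass at most $\sqrt p$. By the max-flow min-cut theorem, the largest mass that a coupling can give $\mathcal E$ equals
$$\min\big\{\mu(G_1)+\mu(G_2):\ \mathcal E\subset\{\eta\in G_1\}\cup\{\eta'\in G_2\}\big\},$$
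where $G_1,G_2$ range over sets of configurations in $W$. Fix a minimizer.

For the interval starting at $(n+1)t_*$, let $B_n^1$ and $B_n^2$ be the blocks around which $\eta\in G_1$ and $\eta'\in G_2$, respectively. Let $B_n^3$ be the remaining blocks at which $\mathcal F$ occurs. The first two sets are local functions of an equilibrium configuration, so they decouple by (2). Given the past, the third has finite range of dependence. All three have negligible density, and Lemma 3 applies.

It remains to start the growth from the given initial damage. Call a pair of configurations *mixed* if it has both damaged and undamaged sites.

**Lemma 4.** *Let $(\eta,\eta')$ and $(\tilde\eta,\tilde\eta')$ be mixed pairs related by a finite permutation in each replica separately. For each $\kappa>0$ there is $c>0$ such that*
$$P_{\eta,\eta'}(E)\ge c\,\big(P_{\tilde\eta,\tilde\eta'}(E)-\kappa\big)$$
*for all events $E$ determined by the state at time one and the later rings.*

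*Proof.* Up to a common permutation, the pairs differ by finitely many conversions $11+00\leftrightarrow10+01$, all in one direction. All intermediate pairs are mixed. Hence, apart from the two sites being converted, there is always a damaged site and an undamaged site.

Permute the two sites to be converted onto a bond. Put a damaged site next to one endpoint and an undamaged site next to the other. Fill the remaining neighbors with a single type that occurs infinitely often. Then $\Delta E$ vanishes in exactly one replica, so an interval of marks performs the conversion. A finite sequence of rings therefore leads from the first pair to the second.

Choose $s<1$ so small that, with probability at least $1-\kappa$, no bond within distance two of the sites used rings before time $s$. On this event, inserting the sequence makes the first pair reach the same state at time $s$ as the second. The insertion changes the probability by a positive factor. ∎

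*Proof of Theorem 1.* Start from any coupling. Resample the two replicas independently in a large box, each conditionally on its own exterior and its own particle number. The result is again a coupling.

For a Gibbs state of this model, events invariant under finite permutations coincide almost surely with tail events [20], and these are trivial under $\mu$. By backward martingale convergence, the resampled law tends locally to $\mu\otimes\mu$ as the box grows. Under $\mu\otimes\mu$, block $0$ is active w.o.p., by (C1). By Lemmas 2 and 3, the event
$$\mathcal S=\{0\in A_0\}\cap\mathcal C(0,0)$$
thus has probability at least $0.9$ after resampling in a sufficiently large box.

(a) Resample two identical replicas. For large $t$, choose $n$ with $t-(n+1)t_*\in[t_*,2t_*]$. On $\mathcal S$, a block with $|i'|\le cn$ is active at time $t$ unless $\mathcal C(i',n)$ or the last application of Lemma 2 fails. By Markov's inequality, with probability at least $1/2$, half of these blocks are active. Each has a damaged site within bounded distance. Hence $P(N(t)\ge c't^d)\ge1/2$ for all large $t$.

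Whenever the resampled replicas differ, permute the first one inside the box so that the fixed bond carries unequal spins. The resulting law is at most a constant times $\mu$. Apply Lemma 4, with $\kappa=1/8$, to this configuration and its single exchange, with the resampled pair as target. The constant in Lemma 4 is bounded below outside a set of probability $1/8$. This proves (a).

(b) Decompose the coupling into ergodic components under translations by whole blocks. Since $\mu$ is mixing, almost every component is a coupling. Almost surely there are infinitely many damaged and infinitely many undamaged sites, so resampling leaves the pair mixed. By Lemma 4, $\mathcal S$ has positive probability under almost every component.

The noise is mixing, so by ergodicity some translate of $\mathcal S$ occurs almost surely. Lemma 3 gives
$$\liminf_{n\to\infty}P(0\in A_n)\ge1-1/\Lambda.$$
Lemma 2 extends this to all large times, up to a negligible error. Since $D(t)=E\,P_\Theta\delta(t)(0)$, we obtain
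$$\liminf_{t\to\infty}D(t)\ge(1-\varepsilon)(1-o(1))D^*.$$
Starting with $\varepsilon/2$ in place of $\varepsilon$ proves (b). ∎

## V. Conclusions

For the three-dimensional ferromagnet in zero field, we have proved that damage spreads ballistically at all sufficiently high and all sufficiently low temperatures. At low temperature, damage created by a short run of one replica satisfies
$$(1-\varepsilon)\frac{1-m^2}2\le\liminf_{t\to\infty}D(t)\le\limsup_{t\to\infty}D(t)<\frac{1-m^2}2,$$
with $\varepsilon\to0$ as $T\to0$. The strict inequality holds for every $T<T_c$. The effective-field value of Ref. [6] is thus asymptotically correct, but the replicas never become independent. Our seeding differs slightly from that of Ref. [6], in that it keeps both replicas in equilibrium.

The results concern rule (1), and pairwise healing alone does not force spreading. This can be seen from an explicit instance of the non-expanding couplings studied in Ref. [8]. Take an antiferromagnet with $\kappa=e^{4|J|/T}-1\le1/(2d-1)$, and put $\gamma_k=\kappa^{k-1}/(k-1)!$. Let each ordered list of $k$ distinct neighbors of a site ring at rate $\gamma_k-(2d-k)\gamma_{k+1}\ge0$. At such a ring, a particle at that site jumps to the first empty site on the list, if there is one.

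A particle with $n$ occupied neighbors then jumps to each empty neighbor at rate
$$\sum_j\binom nj j!\,\gamma_{j+1}=e^{4|J|n/T},$$
which satisfies detailed balance. Each update is a composition of maps $(\eta_x,\eta_y)\mapsto(\min,\max)$, and none of these increases the Hamming distance. Under this spin-exchange dynamics, damage never grows.

For rule (1), our thresholds are not explicit. Spreading near $T_c$ and in the two-dimensional ordered phase remains open, as does convergence to exactly $1/2$ above $T_c$.

## References

1. S. A. Kauffman, J. Theor. Biol. **22**, 437 (1969).
2. B. Derrida and G. Weisbuch, Europhys. Lett. **4**, 657 (1987).
3. H. Hinrichsen, J. S. Weitz and E. Domany, J. Stat. Phys. **88**, 617 (1997).
4. A. Nahum and S. Roy, arXiv:2603.22439.
5. S. C. Glotzer and N. Jan, Physica A **173**, 325 (1991).
6. T. Vojta, J. Phys. A **31**, 6595 (1998); cond-mat/9803053.
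7. M. L. Rubio Puzzo, G. P. Saracco and E. V. Albano, arXiv:1208.6272.
8. T. Gobron and E. Saada, arXiv:2302.00971.
9. A. De Masi, P. A. Ferrari and J. L. Lebowitz, J. Stat. Phys. **44**, 589 (1986).
10. R. Durrett and C. Neuhauser, Ann. Probab. **22**, 289 (1994).
11. P. Gács, J. Comput. Syst. Sci. **32**, 15 (1986).
12. H. Kesten and V. Sidoravicius, Ann. Probab. **33**, 2402 (2005).
13. W. S. Arcanjo, R. Baldasso, M. R. Hilário and R. S. dos Santos, arXiv:2205.00282.
14. R. Bauerschmidt and B. Dagallier, Commun. Pure Appl. Math. **77**, 2568 (2024).
15. S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge University Press, 2017).
16. C. M. Newman, Commun. Math. Phys. **74**, 119 (1980).
17. T. M. Liggett, *Interacting Particle Systems* (Springer, 1985), Ch. VIII, Prop. 1.7.
18. T. K. Carne, Bull. Sci. Math. **109**, 399 (1985).
19. D. G. Aronson and H. F. Weinberger, Adv. Math. **30**, 33 (1978).
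20. H.-O. Georgii, Z. Wahrsch. verw. Geb. **33**, 331 (1976).
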